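# Identification of publication bias without replications or independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonparametric corrections for selective publication assume that replications are available, that true effects are independent of standard errors, or that selection is absent over a known range of results. This paper shows that none of these assumptions is needed. Suppose that groups of studies face the same publication rule, and that publication probabilities do not vanish for extreme z-statistics. Then the rule and every group's distribution of true effects are generically identified, however these distributions differ. We describe the two obstructions to identification and show that both occur. A single group suffices if the publication probability is Lipschitz in the p-value at zero, but not under any weaker Hölder condition. We construct finite-sample confidence intervals that converge to those of an analyst who knows the rule, and derive the minimax exponent for bounded effects.

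**Keywords:** Publication bias, small-study effects, meta-studies, identification
**JEL codes:** C14, C18, C24

## 1 Introduction

Small studies tend to report larger effects than large ones. One explanation is selective publication. Another is that their effects really are larger, for instance because researchers who expect a large effect collect less data. Telling these explanations apart is a long-standing problem in meta-analysis (Sterne et al., 2011).

Andrews and Kasy (2017), henceforth AK, showed that the probability of publication is nonparametrically identified in two situations. Either the studies have been systematically replicated, or true effects are independent of standard errors. The first situation is rare, and the second excludes the competing explanation by assumption. This paper shows that published estimates alone can separate the two explanations, with no model for the dependence between effects and standard errors.

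**Identification of publication bias.** Section 3 considers studies that share a publication rule but differ in some characteristic, such as their standard error or topic. Each group has its own unknown distribution of true effects. The density of its latent z-statistics extends to the complex plane, and our results turn on whether these densities have zeros in common.

Theorem 1 proves identification in the class of models without common zeros. For any two effect distributions, this condition holds at all but countably many values of one standard error. It also holds automatically under independence, and with replications of fixed sample size. AK's two approaches thus share a source of identification, and that source is present far more generally.

Theorem 2 places no restriction on the effect distributions in competing models. The data still determine the rule up to a factor with only two components. One is a rational function with poles at the common zeros. The other is a band-limited function, whose bandwidth is at most a smoothness index of the true effects. This component is constant if, in a single group, effects are bounded on one side or some effects are exactly zero. Theorem 3 shows that neither component can be removed.

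Theorem 4 treats a single group, and so allows the rule to vary freely across groups. Identification then holds if the rule is Lipschitz in the p-value at zero, and the exponent one is sharp.

**Correcting for publication bias.** Section 4 gives confidence intervals for the effect in an individual study. They are valid in finite samples whether or not the model is identified. When it is, they converge to the intervals that AK propose for a known rule. For bounded effects and rules that are Hölder of order $\beta>0$ in the p-value at zero, the minimax rate for the mean effect and for corrected p-values is $n^{-\beta/(2\beta+1)+o(1)}$. Without such a tail condition, uniform rates are at best logarithmic.

**Literature.** Hedges (1992) and Rufibach (2011) fit flexible rules under normally distributed effects. Work that leaves effects unrestricted has restricted the rule instead. Faridani (2024) and Vu and Faridani (2026) take it to be parametric. Chen et al. (2026) prove identification when it is constant on a known set, as z-curve implicitly assumes (Bartoš and Schimmack, 2022). Elliott et al. (2022) study the detection of selective reporting. Faridani (2025) shows that a single distribution of z-statistics cannot in general detect selection or bound its consequences. We show that a second distribution, or a condition at one point of the p-value scale, can restore full identification.

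Our methods have several precedents. D'Haultfœuille (2010) uses a variable excluded from selection, but needs its distribution in the unselected population. The absence of common zeros is a classical condition in blind channel identification (Xu et al., 1995). Gassiat et al. (2022) use Hadamard factorization to identify a deconvolution model. The proofs of Theorems 2 and 4 build on the argument for Hardy's (1933) uncertainty principle. Our intervals combine AK's Bonferroni construction with the localization approach of Ignatiadis and Wager (2022).

**Road map.** Section 2 sets up the model and an example. Section 3 gives the identification results, Section 4 treats inference, and Section 5 concludes. The appendix contains all proofs.

**Notation.** A star marks a latent variable, and a tilde marks a competing model. We write $\varphi$ for the standard normal density and $\bar\Phi$ for its upper tail probability. Complex numbers are written $z=x+iy$. The constant $C$ may change from line to line.

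## 2 Setting

A latent study has true effect $\Theta^*$, standard error $\sigma^*$, and standardized effect $\Omega^*=\Theta^*/\sigma^*$. Its observable characteristics $W^*$ may include $\sigma^*$.

**Definition 1 (Sampling process).** Latent studies are i.i.d., with
$$
W^*\sim\mu_W,\qquad \Omega^*\mid W^*=w\sim\nu_w,\qquad Z^*\mid \Omega^*,W^*\sim N(\Omega^*,1).
$$
Given these variables, a study is published with probability $p(Z^*)$. We observe $(Z,W)$ for published studies only.

The distributions $\nu_w$ need not be related to one another or have any moments. The rule $p$ is any measurable function satisfying the following condition.

**Assumption 1 (Non-vanishing tails).** There exist $z_0$ and $\underline p>0$ such that $p(z)\ge\underline p$ for $|z|\ge z_0$.

The assumption holds if, for each sign, the rule is nondecreasing in $|z|$ and not identically zero. It allows insignificant results never to be published. Some such condition is necessary. Since $\cosh(z)\varphi(z-\omega)$ is a positive combination of $\varphi(z-\omega\pm1)$, with bounded effects the rules $p(z)$ and $p(z)/\cosh z$ explain the same data.

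A *structure* is a triple $(p,\nu,\mu_W)$ satisfying Assumption 1. Two structures are *equivalent* if they imply the same law for $(Z,W)$. They *coincide* if they have the same law for $(\Omega^*,W^*)$ and their rules are proportional almost everywhere. A structure is *identified* if every equivalent structure coincides with it.

**Lemma 1 (Published density).** *Let $L_w(z)=\int e^{z\omega-\omega^2/2}\,d\nu_w(\omega)$ and $c_w=\int p\varphi L_w$. The law of $W$ is proportional to $c_w\,\mu_W(dw)$, and*
$$
f_{Z|W}(z\mid w)=p(z)\varphi(z)L_w(z)/c_w. \tag{1}
$$
*The function $L_w$ is entire, is positive on $\mathbb R$, determines $\nu_w$, and satisfies*
$$
|L_w(x+iy)|\le L_w(x)\le e^{x^2/2}. \tag{2}
$$

We call $L_w$ the *transform* of $\nu_w$.

**Selection on other variables.** A publication probability $p(Z^*)q(\Omega^*,W^*)$ yields the same model, with the law of $(\Omega^*,W^*)$ reweighted by $q$. Our conclusions about $p$ therefore allow an unknown editorial preference of this form over topics, sample sizes and true effects.

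### 2.1 An illustrative example

Suppose that small studies have $\sigma^*=1$ and large studies have $\sigma^*=1/2$. Sample sizes are chosen for 80% power, so that $\Omega^*=2.8$ when the effect is real and $\Omega^*=0$ otherwise. The share of real effects is $\lambda_0=1/2$ among small studies and $\lambda_1=3/4$ among large ones.

The mean true effects are $1.4$ and $1.05$. Even if every study is published, a regression of estimates on standard errors has slope $0.7$, which would usually be read as publication bias. We will see that in this example the published data identify both the rule and the true difference between the groups.

## 3 Identifying selection

### 3.1 Groups of studies with a common rule

By (1), the ratio of the published densities of two groups is a constant times $L_0/L_1$, and does not involve $p$. The data thus determine the complex zeros and poles of this ratio. If no zeros cancel, they determine the zeros of each transform.

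**Definition 2 (Common zeros).** A point $\zeta\in\mathbb C$ is a *common zero* if $L_w(\zeta)=0$ for almost every $w$. Its multiplicity is the essential infimum over $w$ of the order of vanishing. Let $k\le\infty$ be the number of common zeros, counted with multiplicity.

Common zeros are not real, and they occur in conjugate pairs.

**Theorem 1 (Generic identification).** *If two structures without common zeros are equivalent, then they coincide.*

**Lemma 2 (Absence of common zeros).** *We have $k=0$ in each of the following cases.*

1. *There are two groups with arbitrary fixed distributions of $\Theta^*$. Their standard errors are $\sigma_0$, which is arbitrary, and $\sigma_1$, which lies outside a countable set.*
2. *$W^*=\sigma^*$ and $\Theta^*=s(\sigma^*)U$, where $s>0$, $U$ is independent of $\sigma^*$, and the support of $s(\sigma^*)/\sigma^*$ has an accumulation point in $(0,\infty)$.*
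3. *$W^*=b_0+b_1\Omega^*+\eta$, where $b_1\ne0$ and $\eta$ is nondegenerate normal and independent of $(\Omega^*,Z^*)$.*
4. *With positive probability, $\nu_{W^*}$ is normal or degenerate.*

Case 2 with $s\equiv1$ contains AK's meta-study model. Case 3 contains their normal replication model, with the replication sample size fixed in advance. For rules satisfying Assumption 1, Theorem 1 recovers identification in both models. It does not require the analyst to know which case applies, or to know $s$, $b_0$ or $b_1$. In particular, replications may estimate a shifted or attenuated version of the original effect.

### 3.2 Identification against all alternatives

Theorem 1 excludes common zeros from the competing structure as well as the true one. We now drop that restriction. One further feature of the true structure then matters.

**Definition 3 (Smoothness index).** For a distribution $\nu$ with transform $L$, let
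$$
a(\nu)=\limsup_{R\to\infty}\frac{2}{R^2}\int_0^R\log\frac1{|L(it)|}\,dt\in[0,\infty].
$$
The index of a structure is $a=\operatorname{ess\,inf}_w a(\nu_w)$.

Up to scale, $L(it)$ is the characteristic function of $\Omega^*$ given $Z^*=0$. If it decays like $e^{-s|t|}$, then $a(\nu)=s$. Only extremely smooth distributions have a positive index.

**Lemma 3 (Values of the index).**

1. *If the support of $\nu$ is bounded above or below, then $a(\nu)=0$.*
2. *If, for some $j\ge0$, the $j$th distributional derivative of $\nu$ is a finite signed measure with an atom, then $a(\nu)=0$.*
3. *If $\nu$ has the Student density proportional to $(s^2+(\omega-m)^2)^{-(d+1)/2}$, then $a(\nu)=s$. If $\nu$ is nondegenerate normal, then $a(\nu)=\infty$.*

Part 2 covers every distribution with an atom, every density of bounded variation with a jump, and the Laplace density.

**Theorem 2 (Structure of the identified set).** *Consider a structure with $k<\infty$ and $a<\infty$. Let $Q$ be the monic polynomial of degree $k$ whose roots are the common zeros. For every equivalent structure, $p=r\tilde p$ almost everywhere, where*
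$$
r=\frac PQ+B .
$$
*Here $P$ is a real polynomial of degree less than $k$ (zero if $k=0$), and $B$ is an entire function with $|B(x+iy)|\le Ce^{a|y|}$.*

*In particular, if $k=a=0$, then the rule is identified up to scale and the joint law of $(\Omega^*,W^*)$ is identified.*

The bound on $B$ says that it contains no frequencies above $a$. If $k=0$, Bernstein's inequality gives $|r'|\le a\sup_{\mathbb R}r$ on the real line, so a small index leaves only a slowly varying ambiguity.

Both terms in Theorem 2 are needed. Call a density $g$ *nearly unimodal* if there are $m$ and $C$ such that $g(s)\le Cg(\omega)$ whenever $\omega$ lies strictly between $m$ and $s$. This class contains all unimodal densities, and all densities on an interval that are bounded above and away from zero.

**Theorem 3 (Both obstructions occur).** *Let $W$ take finitely many values. In each case below, for all sufficiently small $|\epsilon|$, a multiple of $p/r$ is the rule of an equivalent structure.*

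1. *Every $\nu_w$ has a nearly unimodal density, and $r=1+\epsilon P/Q$. Here $Q$ is any real polynomial such that every $L_w/Q$ is entire, and $P$ is any real polynomial of lower degree.*
2. *Every $\nu_w$ is Student or nondegenerate normal, and $r(z)=1+\epsilon\cos bz$ with $0<b<a$.*

**Corollary 1 (A necessary and sufficient condition).** *Suppose that there are finitely many groups, that all have nearly unimodal effect densities, and that $a=0$. The structure is identified if and only if $k=0$. If $k<\infty$, the possible ratios $r$, normalized to equal one at infinity, form a convex set of dimension exactly $k$.*

Part 2 of Theorem 3 shows that the bandwidth $a$ is sharp. It also shows that normal effects are not identified against unrestricted alternatives. This is consistent with Theorem 1, because the competing transforms all vanish at the complex zeros of $1+\epsilon\cos bz$.

**Illustrative example (continued).** In Section 2.1 we have $L_w(z)=1-\lambda_w+\lambda_we^{2.8z-3.92}$. Hence
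$$
\lambda_1L_0-\lambda_0L_1=\lambda_1-\lambda_0\ne0,
$$
so $k=0$. The atom at zero gives $a=0$. Every rule satisfying Assumption 1 is therefore identified, even if the analyst knows nothing about the effect distributions. The same argument applies if the value $2.8$ is replaced by any distribution common to the two groups.

**Manipulation of results.** Since $p$ may vanish on any bounded set, Theorems 1 and 2 apply to the subsample with $|Z|>t$, for any $t$. They therefore identify the $\nu_w$ even if results in $[-t,t]$ are altered within that range, or selected there by arbitrary group-specific rules.

### 3.3 A single group

We now fix $w$ and drop it from the notation. Let $H$ be the law of $Z^*$ and $F$ the law of published z-statistics. We allow any mechanism of selection or manipulation, provided that it disturbs extreme results only a little. Precisely, for some unknown $c>0$, as $t\to\infty$,
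$$
\begin{aligned}
F((t,\infty))&=cH((t,\infty))+o(\bar\Phi(t)),\\
F((-\infty,-t))&=cH((-\infty,-t))+o(\bar\Phi(t)).
\end{aligned} \tag{3}
$$
In words, the net mass added or removed at one-sided p-values below $u$ is $o(u)$.

**Theorem 4 (The Lipschitz threshold).**

1. *For a given $F$, at most one pair $(c,\nu)$ satisfies (3).*
2. *Consider one group in Definition 1, with $\nu$ unrestricted. Consider the class of rules such that, for some $p_\infty>0$,*
$$
p(z)=p_\infty+O\big(\bar\Phi(|z|)^\beta\big)\qquad\text{as }|z|\to\infty.
$$
*Equivalent structures in this class always coincide if and only if $\beta\ge1$.*

The case $\beta=1$ covers every rule that is a function of the two-sided p-value and is positive and Lipschitz at zero. The rule need not be constant on any interval, and it may depend on $\sigma^*$ in any way. For example, suppose that a result is published when $|Z^*|$ exceeds an independent normal threshold. The condition holds if the threshold has standard deviation less than one.

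### 3.4 Relation to approaches in the literature

**Meta-regressions.** When $W^*$ includes $\sigma^*$ and the structure is identified, so is $E[\Theta^*\mid\sigma^*]$, whenever it exists. Funnel asymmetry can then be split into a true small-study effect and a part due to selection.

**Minimum wage studies.** AK fit a Student distribution with scale $0.019$ and $1.303$ degrees of freedom to true employment elasticities. Suppose that this fit is correct and that standard errors range over an interval with upper end $\bar\sigma$. Then $k=0$ and $a\approx0.022/\bar\sigma$. Dropping independence and the Student form would leave the rule undetermined only up to a factor with no frequencies above this value.

**Undetectable selection.** Faridani (2025) constructs rules under which published z-statistics look unselected. If $k=a=0$, Theorem 2 shows that no nonconstant common rule satisfying Assumption 1 can achieve this in all groups at once.

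## 4 Corrected inference

For a given rule, define the corrected one-sided p-value
$$
V_p(z\mid\omega)=\frac{\int_z^\infty p(x)\varphi(x-\omega)\,dx}{\int p(x)\varphi(x-\omega)\,dx}.
$$
Under Assumption 1 it increases strictly and continuously from zero to one in $\omega$. Let $\hat\omega_\gamma(z;p)$ solve $V_p(z\mid\omega)=\gamma$. For known $p$, AK propose the median-unbiased estimator $\hat\omega_{1/2}$ and the exact interval $[\hat\omega_{\alpha/2},\hat\omega_{1-\alpha/2}]$. Multiplying by the standard error converts these to the scale of $\Theta$.

Suppose now that $p$ is unknown and that we observe $n$ published studies in finitely many groups. Group $w$ has $n_w$ studies, with empirical survival function $\hat S_w$. Given a maintained class of pairs $(p,\nu)$, let $\mathcal C_n$ consist of those whose implied survival functions $S_w$ satisfy
$$
\sup_z\Big|\sqrt{\hat S_w(z)}-\sqrt{S_w(z)}\Big|\le\sqrt{\frac{\log(2n^2)}{n_w}}
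\qquad\text{whenever }n_w>0. \tag{4}
$$
This is a conservative version of Owen's (1995) band. With $\alpha_n=\alpha-1/n>0$, put
$$
CI_n(z)=\Big[\inf_{\mathcal C_n}\hat\omega_{\alpha_n/2}(z;p),\ \sup_{\mathcal C_n}\hat\omega_{1-\alpha_n/2}(z;p)\Big].
$$
We apply this interval to a further published study $(Z,\Omega)$. For a study in the sample, one leaves it out when forming $\mathcal C_n$.

**Theorem 5 (Inference with an unknown rule).** *Maintain only Assumption 1, with given $z_0$ and $\underline p$.*

1. *For every structure in this class, $\mathcal C_n$ contains the true $(p,\nu)$ with probability at least $1-1/n$. Moreover, $\Pr(\omega\in CI_n(Z)\mid\Omega=\omega)\ge1-\alpha$ for all $\omega$.*
2. *Suppose that the true structure is identified, for instance because $k=a=0$. For each $z$, the endpoints of $CI_n(z)$ converge in probability to those of the interval for known $p$. For any estimator $(\hat p,\hat\nu)$ chosen from $\mathcal C_n$ when it is nonempty, each $\hat\nu_w$ is weakly consistent and $\hat\omega_{1/2}(Z;\hat p)$ is asymptotically median unbiased.*

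**Rates of convergence.** Speed depends on how quickly the rule levels off. Fix $K,M>0$ and consider a single group. Let $\mathcal M_\beta$ be the class in which $\nu$ is supported on $[-M,M]$ and the rule, after rescaling, satisfies
$$
p(z)\ge0,\qquad |p(z)-1|\le K\bar\Phi(z)^\beta\qquad\text{for all }z.
$$
Apart from boundedness, this restricts only the right tail. Assumption 1 is not imposed.

**Theorem 6 (Minimax exponent).**

1. *Let $\beta>0$, and form $\mathcal C_n$ from $\mathcal M_\beta$. It contains the truth with probability at least $1-1/n$. Over $\mathcal C_n$, the mean $E[\Omega^*]$ and the corrected p-values $V_p(z\mid\omega)$ vary by at most*
$$
n^{-\beta/(2\beta+1)+o(1)},
$$
*uniformly in the data, in $z\in\mathbb R$ and in $|\omega|\le M$.*
2. *Let $\beta\ge0$. There is $c>0$ such that, for large $n$, every estimator of $E[\Omega^*]$ or of $V_p(0\mid0)$ has error at least*
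$$
c\,n^{-\beta/(2\beta+1)}(\log n)^{-1/2}
$$
*with probability at least $1/4$ under some member of $\mathcal M_\beta$.*

Step functions with a positive top step belong to $\mathcal M_\beta$ for every $\beta$ and suitable $K$. For them, the exponent is arbitrarily close to $1/2$.

The two structures used in part 2 have $k=a=0$ and rules bounded away from zero. Taking $\beta=0$ and copying them across groups shows that, in the setting of Theorem 5, no method has a uniform rate faster than $(\log n)^{-1/2}$.

## 5 Conclusion

Publication bias can generically be identified from published estimates alone, while true effects depend on sample sizes in an unknown way. What is needed is variation in true effects across studies that face the same rule. Under a Lipschitz condition at p-value zero, even that variation is unnecessary.

**Implications for empirical research.** Differences between small and large studies, or between topics in one journal, are usually treated as threats to a correction for publication bias. Our results make them a source of identification. Independence can then be examined instead of assumed. Precise estimates require more than identification, and Theorem 6 quantifies what a bound on selection among extreme results delivers.

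**Limitations.** We use the normality of latent z-statistics throughout, so misreported standard errors are not covered. We have not determined the exact rate of convergence in Theorem 5, nor addressed the computation of $\mathcal C_n$.

## Appendix: Proofs

### A.1 Auxiliary results

We use the following classical facts; see Boas (1954, Chapters 1, 2, 6 and 7) and Levin (1996).

- **Phragmén–Lindelöf (PL).** Let $v$ be subharmonic in a sector of opening $\gamma$, with upper limit at most $M$ at every finite boundary point. If $v\le C(1+|z|^\rho)$ with $0\le\rho<\pi/\gamma$, then $v\le M$.
- **Hadamard.** An entire function $B$ without zeros and with $\log|B|\le C(1+|z|^2)$ is the exponential of a polynomial of degree at most two.
- **Logarithmic integral.** If $B\not\equiv0$ is entire and bounded on $\{x\le0\}$, then $\int\log|B(it)|\,(1+t^2)^{-1}dt>-\infty$.
- **Ahlfors–Heins.** Let $B\not\equiv0$ be entire and bounded on $\mathbb R$, with $\log|B|\le C(1+|z|)$. Then there is a real $\tau$ with two properties. First, $|B(x+iy)|\le e^{\tau y}\sup_{\mathbb R}|B|$ for $y\ge0$. Second, $t^{-1}\log|B(it)|\to\tau$ as $t\to\infty$ outside a set $N\subset[1,\infty)$ with $\int_N dt/t<\infty$.

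For a transform $L$, write $\ell(t)=-\log|L(it)|$. This function is even, and it is nonnegative by (2).

**Lemma 4 (Division).** *Let $L$ be a transform and $B$ an entire function with $|B(z)L(z)|\le e^{x^2/2}$ for all $z$. Then, for every real $s$,*
$$
\log|B(z)|\le6|z-is|^2+3\ell(s).
$$

*Proof.* The case $z=is$ is immediate. Otherwise consider the circle with center $is$ and radius $R=2|z-is|$. On it, $\log|B|\le R^2/2-\log|L|$, and the right side is nonnegative by (2). The Poisson kernel at $z$ is at most $3$, so $\log|B(z)|$ is at most three times the average of the right side. By subharmonicity, the average of $\log|L|$ is at least $-\ell(s)$. ∎

**Lemma 5 (A bound in the quadrant).** *Let $B$ be entire, with $|B|\le1$ on $[0,\infty)$. Suppose that $\log|B(x+iy)|\le A(1+x^2+y^{3/2})$ for $x,y\ge0$ and some $A>0$. Then, for $x,y>0$,*
$$
\log|B(z)|\le U(z):=\frac4\pi\int_0^\infty\frac{xyt\,\log^+|B(it)|}{|z^2+t^2|^2}\,dt.
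$$

*Proof.* The growth condition makes the integral finite. In the variable $z^2$, it is a Poisson integral for the upper half-plane. So $U$ is harmonic and nonnegative, with continuous boundary values $0$ on the real axis and $\log^+|B|$ on the imaginary axis.

Fix $\delta>0$ and put $v=\log|B|-U-\delta xy$. This function is subharmonic, is nonpositive on both axes, and is at most $C(1+|z|^2)$. On the ray $y=2Ax/\delta$,
$$
v\le A(1+y^{3/2}-x^2),
$$
which is bounded above. The ray splits the quadrant into two sectors of opening less than $\pi/2$. By PL, $v$ is bounded above in each. Applying PL to the whole quadrant with $\rho=0$ gives $v\le0$. Now let $\delta\downarrow0$. ∎

**Lemma 6 (Bounded multipliers are band-limited).** *Let $L$ be the transform of $\nu$, with $a(\nu)<\infty$. Suppose that $B$ is entire and bounded on $\mathbb R$, and that $|B(z)L(z)|\le Ce^{x^2/2}$. Then*
$$
|B(x+iy)|\le e^{a(\nu)|y|}\sup_{\mathbb R}|B|.
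$$

*Proof.* Assume $B\not\equiv0$. Rescale $B$ so that $|B|\le1$ on $\mathbb R$ and $|BL|\le e^{x^2/2}$. Then $\log^+|B(it)|\le\ell(t)$. Since $a(\nu)<\infty$, we have $\int_0^R\ell\le CR^2$ for $R\ge1$.

*Step 1: a first growth bound.* For $y\ge1$ there is $s\in[y,y+\sqrt y]$ with
$$
\ell(s)\le y^{-1/2}\int_0^{2y}\ell\le Cy^{3/2}.
$$
Apply Lemma 4 with this $s$, with the symmetric choice for $y\le-1$, and with $s=0$ for $|y|<1$. This gives
$$
\log|B(x+iy)|\le6x^2+C(1+|y|^{3/2}).
$$

*Step 2: exponential type.* Lemma 5 now applies. At $z=Re^{i\pi/3}$ we have $|z^2+t^2|^2\ge(R^4+t^4)/2$. For $R\ge1$ it follows that
$$
\log|B(Re^{i\pi/3})|\le\frac CR\int_0^R\ell(t)\,dt+CR^2\int_R^\infty\frac{\ell(t)}{t^3}\,dt\le CR,
$$
where the last integral is summed over dyadic intervals.

The hypotheses are invariant under reflection in either axis. Hence $\log|B|\le C(1+|z|)$ on all six rays $\arg z=j\pi/3$. In the sector with bisector $\phi$ between two adjacent rays, apply PL with $\rho=2<3$ to $\log|B|-2C\operatorname{Re}(ze^{-i\phi})$. We obtain $\log|B|\le C(1+|z|)$ on $\mathbb C$.

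*Step 3: the type is at most $a(\nu)$.* Take $\tau$ and $N$ from the Ahlfors–Heins theorem. Dominated convergence gives $\int_{N\cap[1,R]}t\,dt=o(R^2)$. Since $\ell(t)\ge\log^+|B(it)|$,
$$
\int_0^R\ell\ge\tfrac12\tau R^2-o(R^2).
$$
So $\tau\le a(\nu)$, which proves the claim for $y\ge0$. Reflection gives the case $y\le0$. ∎

### A.2 Identification

**Proof of Lemma 1.** Equation (1) and the law of $W$ follow from Bayes' rule and the identity $\varphi(z-\omega)=\varphi(z)e^{z\omega-\omega^2/2}$. The bound $x\omega-\omega^2/2\le x^2/2$ gives (2) and shows that $L_w$ is entire. Finally, $L_w(it)$ is the Fourier transform of $e^{-\omega^2/2}\nu_w$, and so determines $\nu_w$. ∎

**Proof of Theorem 1.** Consider first any two equivalent structures. Since $c_w,\tilde c_w>0$, the laws $\mu_W$ and $\tilde\mu_W$ have the same null sets. Define the meromorphic functions
$$
r_w=\frac{c_w\tilde L_w}{\tilde c_wL_w}.
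$$
By (1), for $w$ in a set $\mathcal W_0$ of full measure, $p=r_w\tilde p$ almost everywhere. Since $\tilde p>0$ on a half-line, these $r_w$ all agree there, and hence on $\mathbb C$. Call the common function $r$. Thus
$$
p=r\tilde p,\qquad rL_w=(c_w/\tilde c_w)\tilde L_w\quad(w\in\mathcal W_0). \tag{5}
$$
We record three consequences.

- On $\mathbb R$, $r$ is continuous and positive. By Assumption 1 for both rules, it is bounded and bounded away from zero.
- A pole of $r$ is a common zero of the $L_w$, of at least the same multiplicity. A zero of $r$ is a common zero of the $\tilde L_w$.
- If $r$ is constant, the structures coincide. Indeed, $\int\varphi L_w=\int\varphi\tilde L_w=1$ then forces $\tilde L_w=L_w$ and $c_w=r\tilde c_w$, and Lemma 1 applies.

If neither structure has common zeros, $r$ is entire and has no zeros. By (2), (5) and Lemma 4 with $s=0$, we have $\log|r|\le C(1+|z|^2)$. By Hadamard's theorem, $\log r$ is a polynomial on $\mathbb R$. It is bounded, so it is constant. ∎

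**Proof of Lemma 2.** Fix a distribution $\mu$ and $\zeta\in\mathbb C$. The function
$$
b\mapsto\int e^{\zeta b\theta-b^2\theta^2/2}\,d\mu(\theta)
$$
is holomorphic on $|\arg b|<\pi/4$. By dominated convergence it tends to one as $b\downarrow0$. Its zeros are therefore isolated in $(0,\infty)$.

For case 1, take $b=1/\sigma_1$ and apply this to each of the countably many zeros of $L_0$. For case 2, take $b=s(\sigma)/\sigma$. A common zero would make the function vanish on the positive part of the support of $b$, which is impossible.

In case 3, let $\eta\sim N(0,v)$, absorbing its mean into $b_0$, and let $\nu$ be the law of $\Omega^*$. By Bayes' rule, $L_w(z)$ is a positive multiple of $J(z+b_1(w-b_0)/v)$, where
$$
J(z)=\int e^{z\omega-(1+b_1^2/v)\omega^2/2}\,d\nu(\omega).
$$
For fixed $\zeta$, only countably many $w$ have $L_w(\zeta)=0$, and $W^*$ has a density.

In case 4, the transform is the exponential of a polynomial and has no zeros. ∎

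**Proof of Lemma 3.**

*Part 1.* By reflection, assume that $\nu$ is supported on $[m,\infty)$. Then $e^{-mz}L(z)$ is bounded on $\{x\le0\}$, so $\int\ell(t)(1+t^2)^{-1}dt<\infty$. Dominated convergence gives $R^{-2}\int_0^R\ell\to0$.

*Part 2.* The derivatives of $\nu$ of order below $j$ are functions of at most polynomial growth. By Leibniz's rule, the $j$th derivative of $e^{\omega-\omega^2/2}\nu$ is therefore a finite signed measure $\kappa$ with an atom, say at $\omega_0$. Its Fourier transform is $\hat\kappa(t)=(-it)^jL(1+it)$. As $T\to\infty$,
$$
\frac1{2T}\int_{s-T}^{s+T}\hat\kappa(t)e^{-it\omega_0}dt
=\int e^{is(\omega-\omega_0)}\frac{\sin T(\omega-\omega_0)}{T(\omega-\omega_0)}\,d\kappa(\omega)\to\kappa(\{\omega_0\}),
$$
uniformly in $s$. So there are $T,c>0$ such that every interval $I$ of length $2T$ contains a point $t$ with $|L(1+it)|\ge c(1+|t|)^{-j}$.

On the strip $0\le x\le2$ we have $|L|\le e^2$. The Poisson inequality for this strip gives
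$$
\log|L(1+it)|\le1-\int\frac{\ell(s)}{4\cosh(\pi(t-s)/2)}\,ds.
$$
Since $\ell\ge0$, it follows that $\int_I\ell\le C\log(2+|t|)$. Hence $\int_0^R\ell=O(R\log R)$.

*Part 3.* The centered Student law has a positive characteristic function $\chi(t)\propto(s|t|)^{d/2}K_{d/2}(s|t|)$, where $K_{d/2}$ is the modified Bessel function. Thus $\chi(t)\sim C|t|^{(d-1)/2}e^{-s|t|}$. We also have
$$
L(it)=\int e^{im(t-v)}\chi(t-v)\varphi(v)\,dv.
$$
As $t\to\infty$, the ratio $\chi(t-v)/\chi(t)$ tends to $e^{sv}$, and it is bounded by $Ce^{C|v|}$. So $|L(it)|/\chi(t)\to|e^{(s-im)^2/2}|>0$, and $a(\nu)=s$. For a nondegenerate normal law, $\ell$ grows quadratically. ∎

**Proof of Theorem 2.** Take $r$ from (5). The function $Qr$ is entire and is real on $\mathbb R$. Let $P$ be the polynomial of degree less than $k$ that interpolates $Qr$ at the roots of $Q$, with multiplicity. By conjugate symmetry, $P$ is real. Then $B=r-P/Q$ is entire and bounded on $\mathbb R$.

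Outside a disc, $P/Q$ is bounded, and inside that disc $BL_w$ is bounded. By (2) and (5), therefore, $|BL_w|\le C_we^{x^2/2}$ for each $w\in\mathcal W_0$. Apply Lemma 6 to those $w$ with $a(\nu_w)<\infty$ and take the infimum over them. This gives
$$
|B(x+iy)|\le e^{a|y|}\sup_{\mathbb R}|B|.
$$
If $k=a=0$, then $r=B$ is constant by Liouville's theorem, and the structures coincide. ∎

**Proof of Theorem 3.** Write $r=1+\epsilon\psi$, and let $g_w$ be the density of $\nu_w$. It suffices to find real functions $\kappa_w$ with
$$
|\kappa_w|\le Cg_w,\qquad \psi\cdot(g_w*\varphi)=\kappa_w*\varphi. \tag{6}
$$
Indeed, for small $|\epsilon|$ we can then take $\tilde\nu_w\propto g_w+\epsilon\kappa_w$, $\tilde p=(\inf r)\,p/r$ and $\tilde\mu_W(w)\propto\mu_W(w)c_w/\tilde c_w$. By Lemma 1 this structure is equivalent. We drop the index $w$.

*Part 1.* By partial fractions and taking real parts, it suffices to obtain (6), with complex $\kappa$, for $\psi=(z-\zeta)^{-j}$, where $L$ vanishes at $\zeta$ to order at least $j$. Put
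$$
\kappa(\omega)=\int_0^\infty\frac{v^{j-1}}{(j-1)!}\,e^{\zeta v-\omega v-v^2/2}\,g(\omega+v)\,dv.
$$
For $\omega>m$, the bounds $g(\omega+v)\le Cg(\omega)$ and $e^{-\omega v}\le e^{-mv}$ give $|\kappa|\le Cg$.

The same integral over all real $v$ is a linear combination of $L(\zeta),\dots,L^{(j-1)}(\zeta)$, so it vanishes. Thus $\kappa$ also equals minus the integral over $v<0$, which gives $|\kappa|\le Cg$ for $\omega<m$.

For $\operatorname{Re}z>\operatorname{Re}\zeta$, Fubini's theorem yields
$$
\int e^{z\omega-\omega^2/2}\kappa(\omega)\,d\omega
=L(z)\int_0^\infty\frac{v^{j-1}}{(j-1)!}e^{(\zeta-z)v}dv=\frac{L(z)}{(z-\zeta)^j}.
$$
The two outer expressions are entire, so they agree everywhere. This proves (6).

*Part 2.* By Lemma 3, $b<s$ for every Student group. For $|y|\le b$,
$$
\operatorname{Re}\big(s^2+(\omega-m+iy)^2\big)\ge(1-b^2/s^2)\big(s^2+(\omega-m)^2\big).
$$
So $g$ extends holomorphically to this strip, with $|g(\omega+iy)|\le Cg(\omega)$. Normal densities have the same property. Now use
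$$
e^{ibz}\varphi(z-\omega)=\varphi(z-\omega-ib)\,e^{ib\omega-b^2/2}
$$
and move the line of integration down by $b$. This gives
$$
e^{ibz}(g*\varphi)(z)=\int\varphi(z-\omega)\,e^{ib\omega+b^2/2}g(\omega-ib)\,d\omega.
$$
Taking real parts proves (6). ∎

**Proof of Corollary 1.** If $k=0$, apply Theorem 2. If $k>0$, apply Theorem 3 to one conjugate pair of common zeros.

For finite $k$, Theorem 2 shows that each normalized ratio has the form $1+P/Q$. By Theorem 3, all small multiples of every $P$ of degree below $k$ occur. A ratio occurs exactly when it is bounded above and away from zero and every $rL_w$ is a positive multiple of a transform. These conditions define a convex set. ∎

**Proof of Theorem 4.**

*Part 1.* Suppose that two pairs satisfy (3). Put $\Delta=c\nu-\tilde c\tilde\nu$ and $d(\omega)=\Delta((\omega,\infty))$. Subtracting the two conditions for the right tail gives
$$
(\varphi*d)(t)=o(\bar\Phi(t)).
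$$
Consider $J(z)=\int e^{z\omega-\omega^2/2}d(\omega)\,d\omega$. Since $d$ is bounded, $J$ is entire and $|J|\le Ce^{x^2/2}$. On $[0,\infty)$ it equals $(\varphi*d)/\varphi$, which is bounded. After rescaling $J$, Lemma 5 applies with $U=0$. By conjugate symmetry, $J$ is bounded on the right half-plane.

Let $\kappa(\omega)=\int_\omega^\infty e^{\omega-s-s^2/2}d(s)\,ds$. For $x\ge0$ we have $\int e^{z\omega}\kappa(\omega)\,d\omega=J(z)/(1+z)$. Plancherel's theorem gives
$$
\int e^{2x\omega}\kappa(\omega)^2\,d\omega\le C\int\frac{dy}{1+y^2}\qquad\text{for all }x\ge0.
$$
Letting $x\to\infty$ shows that $\kappa=0$ on $(0,\infty)$. Hence $d=0$ there, so $\Delta$ vanishes on $(0,\infty)$.

The left tail shows in the same way that $\Delta$ vanishes on $(-\infty,0)$. Then $(\varphi*d)(t)=\Delta(\{0\})\bar\Phi(t)$, so $\Delta(\{0\})=0$ as well. Thus $c=\tilde c$ and $\nu=\tilde\nu$.

*Part 2.* If $\beta\ge1$, take $c=p_\infty/E[p(Z^*)]$. The error in the first line of (3) is at most $C\bar\Phi(t)H((t,\infty))=o(\bar\Phi(t))$, and similarly for the second line. Part 1 determines $\nu$, and (1) then determines $p$ up to scale.

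If $\beta<1$, we use an instance of the Bayesian selection in Faridani (2025). Choose $s>1$ with $1-s^{-2}>\beta$, and let $f$ be the $N(0,s^2)$ density. It arises from $p\equiv1$ and $\nu=N(0,s^2-1)$. For any $\lambda\in(0,1)$, it also arises from
$$
\tilde\nu=\lambda\nu+(1-\lambda)\delta_0,\qquad \tilde p=\frac{\lambda f}{\lambda f+(1-\lambda)\varphi}.
$$
This rule belongs to the class, since $1-\tilde p\le Ce^{-(1-s^{-2})z^2/2}=O(\bar\Phi(|z|)^\beta)$. ∎

### A.3 Inference

Where measurability is in question, probabilities of failure are outer probabilities.

**Proof of Theorem 5.** First note that
$$
\frac{V_p(z\mid\omega)}{1-V_p(z\mid\omega)}=\frac{\int_{x>z}e^{\omega(x-z)}p(x)\varphi(x)\,dx}{\int_{x<z}e^{\omega(x-z)}p(x)\varphi(x)\,dx}.
$$
Under Assumption 1 this increases strictly and continuously from $0$ to $\infty$ in $\omega$. So $\hat\omega_\gamma$ is well defined.

*Part 1.* Let $\hat G$ be the empirical distribution function of $m$ independent uniform variables. Suppose that $\sqrt{\hat G(u)}>\sqrt u+\epsilon$ at a point where $\hat G(u)=j/m$. Then $\hat G(u_j)\ge j/m$ at the nonrandom point $u_j=(\sqrt{j/m}-\epsilon)^2$.

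The Kullback–Leibler divergence between Bernoulli laws with means $u$ and $v$ is at least $(\sqrt u-\sqrt v)^2$. So the Chernoff bound gives this event probability at most $e^{-m\epsilon^2}$. The opposite deviation is treated in the same way. Summing over $j$,
$$
\Pr\Big(\sup_u\big|\sqrt{\hat G(u)}-\sqrt u\big|>\epsilon\Big)\le2me^{-m\epsilon^2}.
$$
Apply this to the variables $S_w(Z)$ in each group, conditional on the group sizes. The truth violates (4) with probability at most $\sum_wn_w/n^2=1/n$.

Given $\Omega=\omega$, the variable $V_p(Z\mid\omega)$ is uniform. So the interval for the true $p$ at level $1-\alpha_n$ fails with probability $\alpha_n$. A union bound gives the coverage claim.

*Part 2.* Take any sequence $(p_m,\nu_m)$ in the class with $S_{m,w}\to S_w$ uniformly, for each $w$. Since $c_{m,w}\le1$, for $t\ge z_0$ we have
$$
\nu_{m,w}(\{|\omega|>t\})\le2\Pr\nolimits_m(|Z^*|>t\mid w)\le2\underline p^{-1}\Pr\nolimits_m(|Z|>t\mid w).
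$$
So the $\nu_{m,w}$ are tight. Every subsequence has a further subsequence along which $\nu_{m,w}\to\tilde\nu_w$ weakly and $p_m\to\tilde p$ in the weak-star topology of $L^\infty$. The limit $\tilde p$ satisfies the same bounds as the $p_m$.

By Scheffé's lemma, $\nu_{m,w}*\varphi\to\tilde\nu_w*\varphi$ in $L^1$. So $(\tilde p,\tilde\nu)$ implies the survival functions $S_w$. Choosing $\tilde\mu_W$ to match the law of $W$ gives an equivalent structure, which must coincide with the truth.

It follows that $\nu_{m,w}\to\nu_w$ and $V_{p_m}(z\mid\omega)\to V_p(z\mid\omega)$ along the whole sequence. Strict monotonicity in $\omega$ gives $\hat\omega_{\gamma_m}(z;p_m)\to\hat\omega_\gamma(z;p)$ whenever $\gamma_m\to\gamma\in(0,1)$.

With probability tending to one, $\mathcal C_n$ contains the truth and all its members have survival functions within $C\sqrt{\log n/n}$ of the true ones. Since the sequence above was arbitrary, these convergences are uniform over $\mathcal C_n$. Finally,
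$$
\Pr\big(\hat\omega_{1/2}(Z;\hat p)\le\omega\mid\Omega=\omega\big)=\Pr\big(V_{\hat p}(Z\mid\omega)\ge\tfrac12\mid\Omega=\omega\big)\to\tfrac12.
$$
∎

**Proof of Theorem 6.**

*Part 1.* Coverage follows as in Theorem 5. Any two members of $\mathcal C_n$ satisfy
$$
\sup_z\big|\sqrt{S}-\sqrt{\tilde S}\big|\le\epsilon:=2\sqrt{\log(2n^2)/n}.
$$
Define $T>0$ by $\epsilon=e^{-(2\beta+1)T^2/4}$, and put
$$
\eta=e^{-\beta T^2/2}=n^{-\beta/(2\beta+1)+o(1)}.
$$
The constants below depend only on $\beta$, $K$ and $M$.

Every rule in the class is at most $1+K$, and is at least $1/2$ on a fixed half-line. So $\int p(x)\varphi(x-\omega)\,dx\in[1/C,C]$ for $|\omega|\le M$. Write the published density as $f=p\varphi\Lambda$, where $\Lambda=L/\int p\varphi L$. On $\mathbb R$,
$$
C^{-1}e^{-M|x|}\le\Lambda\le Ce^{M|x|},\qquad|\Lambda^{(j)}|\le M^j\Lambda.
$$
Let $\Delta=\Lambda-\tilde\Lambda$.

*Step 1: the tail.* For $t\ge M$, both $S(t)$ and $\int_t^\infty\varphi\Lambda$ are at most $Ce^{Mt-t^2/2}$. They differ by at most $K\bar\Phi(t)^\beta\int_t^\infty\varphi\Lambda$. Also $|S-\tilde S|\le\epsilon(\sqrt S+\sqrt{\tilde S})$. Hence, for large $n$ and $t\in[T,2T]$,
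$$
\Big|\int_t^\infty\varphi\Delta\Big|\le Ce^{2MT}\big(\epsilon e^{-T^2/4}+e^{-(1+\beta)T^2/2}\big)\le Ce^{2MT}\eta\,e^{-T^2/2}. \tag{7}
$$

*Step 2: extrapolation.* Fix $\xi\in(0,1)$, and put $m=\lceil\xi T^2\rceil$ and $s=\xi T/(2m+1)$. For $j=0,\dots,m$, apply (7) and the mean value theorem on $[T+2js,\,T+(2j+1)s]$. For large $T$, this gives points $t_j\in[T,(1+\xi)T]$ with
$$
|\Delta(t_j)|\le\eta e^{2\xi T^2},\qquad|t_i-t_j|\ge|i-j|s.
$$
Let $A=2+\beta$, and interpolate $\Delta$ at these points. For $|x|\le AT$, the absolute values of the Lagrange basis polynomials sum to at most
$$
\sum_{j=0}^m\frac{(2AT/s)^m}{j!\,(m-j)!}=\frac{(4AT/s)^m}{m!}\le\Big(\frac{12eA}{\xi}\Big)^m.
$$
The interpolation remainder is at most $Ce^{MAT}(2AMT)^{m+1}/(m+1)!$. Since $m\ge\xi T^2$, this is below $\eta$ for large $T$. Therefore
$$
\sup_{|x|\le AT}|\Delta(x)|\le\eta\exp\big(CT^2\xi\log(e/\xi)\big).
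$$
As $\xi$ is arbitrary, the supremum is at most $\eta^{1-o(1)}$. Using $|\Delta|\le Ce^{M|x|}$ and $A^2\ge4\beta$ for $|x|>AT$, we conclude that
$$
\int(1+|x|)\,e^{2M|x|}\varphi|\Delta|\le\eta^{1-o(1)}. \tag{8}
$$

*Step 3: the targets.* The mean equals $\int x\varphi\Lambda/\int\varphi\Lambda$, and the denominator is bounded away from zero. So (8) gives the claim for the mean.

The numerator of $V_p(z\mid\omega)$ is $\int_z^\infty\psi f$, where $\psi=e^{x\omega-\omega^2/2}/\Lambda$. Integration by parts shows that the two numerators differ by
$$
\int_z^\infty(\psi-\tilde\psi)\tilde f+\psi(z)(S-\tilde S)(z)+\int_z^\infty\psi'(S-\tilde S).
$$
The first term is controlled by (8), since $|\psi-\tilde\psi|\tilde f\le Ce^{2M|x|}\varphi|\Delta|$. The other two are at most $\epsilon^{1-o(1)}\le\eta^{1-o(1)}$, because
$$
|\psi|+|\psi'|\le Ce^{2M|x|},\qquad|S-\tilde S|\le\min\big(2\epsilon,\,Ce^{-x^2/4}\big).
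$$
The denominators are the case $z=-\infty$ and are bounded away from zero. This proves part 1.

*Part 2.* Let $T$ solve $\bar\Phi(T)=n^{-1/(2\beta+1)}$, so that $T\asymp\sqrt{\log n}$. Put $h=\kappa\bar\Phi(T)^\beta/T$ for a small constant $\kappa>0$. Compare $\nu=\delta_0$ and $p\equiv1$ with
$$
\tilde\nu=\delta_h,\qquad
\tilde p(z)=\begin{cases}e^{-hz+h^2/2},&|z|\le T,\\[2pt]1,&|z|>T.\end{cases}
$$
On $[-T,T]$ we have $|\tilde p-1|\le3hT\le3\kappa\bar\Phi(|z|)^\beta$. So both pairs lie in $\mathcal M_\beta$ when $\kappa$ is small.

The unnormalized published density $g(z)=\tilde p(z)\varphi(z-h)$ equals $\varphi(z)$ on $[-T,T]$. Thus
$$
\int(\sqrt g-\sqrt\varphi)^2\le Ch^2\int_{|z|>T}z^2e^{h|z|}\varphi(z)\,dz\le Ch^2T^2\bar\Phi(T)=\frac{C\kappa^2}n.
$$
Normalizing $g$ at most doubles the $L^2$ distance between the square roots. For small $\kappa$, the two laws of the sample are therefore within total variation distance $1/2$.

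The two means differ by $h$. The two values of $V(0\mid0)$ differ by at least a constant times $h$, since $V_p(0\mid0)=1/2$ while
$$
\int_{-\infty}^0\tilde p\varphi-\int_0^\infty\tilde p\varphi=2e^{h^2/2}\int_0^T\sinh(hz)\varphi(z)\,dz.
$$
Any test between the two laws has error probabilities summing to at least $1/2$. So every estimator misses by at least half the separation, with probability at least $1/4$, under one of them. ∎
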